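\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Isoperimetric Constants of Thompson's Group F}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge 2$, we show that the isoperimetric constants of the $d$-generator Cayley graphs of Thompson's group $F$ are dense in $[0,2d-2]$, the whole range available to a $d$-generated group. Thus $F$, which has no free subgroup of rank two, has Cayley graphs that expand almost as well as a tree, and yet it is not uniformly nonamenable. It follows that the Tarski number of $F$ is $5$ or $6$. We also show that the uniformly finite homology of $F$ vanishes in every degree. The proofs start from OpenAI's recent theorem that $F$ is nonamenable.
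\end{abstract}

\maketitle

\section{Introduction}

Thompson's group $F$ is finitely presented and has no free subgroup of rank two \cite{BS85}. For more than four decades it was not known whether $F$ is amenable. By F{\o}lner's criterion \cite{Fo55}, this is a question about the \emph{isoperimetric constant}
\[
h(\Gamma)=\inf_A \frac{|\partial A|}{|A|}
\]
of a Cayley graph $\Gamma$. Here $A$ runs over the finite nonempty sets of vertices, and $\partial A$ is the set of edges with exactly one end in $A$. A graph is \emph{nonamenable} when $h>0$. We write $h(F,S)$ for the constant of the right Cayley graph of $F$ with respect to a generating set $S$.

Block and Weinberger \cite{BW92} characterized nonamenability by the vanishing of the uniformly finite homology group $H_0^{uf}$, or equivalently by the existence of a Ponzi scheme. Extending work of Savchuk \cite{Sa08}, Staley \cite{St08} used this to prove the nonamenability of a family of subgraphs $\Gamma_k^l$ which exhausts the positive monoid of $F$. In September 2026, OpenAI \cite{OAI} proved that $F$ itself is nonamenable; see also \cite{Ju26,KL26}. This contains Staley's theorem. Indeed, $\Gamma_k^l$ is closed under right multiplication by the standard generators $x_0,x_1$, and a finite set has as many outgoing edges as incoming ones, so $h(\Gamma_k^l)\ge\frac12h(F,\{x_0,x_1\})$.

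This paper asks how nonamenable the Cayley graphs of $F$ are. If $S$ has $d$ elements, then $h(F,S)$ is at most $2d-2$, the constant of the $2d$-regular tree. Section 2 recalls what we need about $F$. Section 3 discusses Ponzi flows and sets up a calculus of labeled graphs. In Section 4 we prove:

\begin{theorem}\label{T:main}
Let $d\ge2$. The numbers $h(F,S)$, where $S$ runs over the $d$-element generating sets of $F$, form a dense subset of the open interval $(0,2d-2)$.
\end{theorem}

In particular, for every $\eps>0$ there is a generating pair of $F$ for which every finite subgraph of the Cayley graph has at most $1+\eps$ times as many edges as vertices.

The earlier numerical estimates known to us are upper bounds for particular generating sets. Belk and Brown \cite{BB05} proved $h(F,\{x_0,x_1\})\le1/2$, and this was lowered by Guba \cite{Gu22} and then by Prellberg \cite{Pr26} to $0.49926$. It was also known that $F$ has Cayley graphs of arbitrarily large girth \cite{AST11,Br10}. Girth, however, controls only sets of bounded size, and amenable groups can have large girth too.

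Section 5 draws the consequences. The upper end of Theorem \ref{T:main} gives Cayley graphs of $F$ in which \emph{every} subgraph of minimum degree at least $3$ has a Ponzi flow, with asymptotically optimal constants. Their spectral radii tend to that of the free group. It also shows that the Tarski number of $F$ is $5$ or $6$; we have not been able to decide which. The lower end shows that $F$ is not uniformly nonamenable in the sense of \cite{ABL05}. Finally, we prove that $H_n^{uf}(F;\Z)=0$ for all $n\ge0$.

Several ingredients are borrowed. The nonamenability of $F$ is used and not reproved. Making isoperimetric constants small by approximating an amenable group is the method of \cite{ABL05,Os02}, and limits of marked wreath products are studied in \cite{BE15}. To obtain generating sets we use the commutator trick of B.~H. and H.~Neumann \cite{NN59}. The main new step is Proposition \ref{P:steps}, where sparse random weights turn a single Ponzi flow, however inefficient, into nearly optimal expansion.

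\section{Thompson's Group F}

We regard $F$ as the group, under composition, of increasing piecewise-linear homeomorphisms of $\R$ which have finitely many break points, all dyadic, have slopes in $2^{\Z}$, and agree with integer translations near $-\infty$ and near $+\infty$. Let $x_0(t)=t+1$. Let $x_1(t)$ equal $t$ for $t\le0$, $2t$ for $0\le t\le1$, and $t+1$ for $t\ge1$. For a nondegenerate closed interval $I$ with dyadic or infinite ends, $F_I$ is the subgroup of elements supported in $I$. The following facts are standard \cite{BB05,CFP96}.

\begin{enumerate}[(F1)]
\item $F$ is generated by $x_0$ and $x_1$. Its commutator subgroup $F'$ consists of the compactly supported elements.
\item Each $F_I$ is isomorphic to $F$. If $J$ is compact and lies in the interior of $I$, then $F_J\le F_I'$. If the interiors of $I$ and $J$ meet, then $F_I$ and $F_J$ generate $F_{I\cup J}$.
\item For each $k$, $F$ is transitive on the $k$-element sets of dyadic rationals.
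\end{enumerate}

In particular, $F$ contains copies of $F\times F$ and of $F\wr\Z\cong\langle F_{[0,1]},x_0\rangle$.

\begin{theorem}[OpenAI \cite{OAI}; see also \cite{KL26}]\label{T:OAI}
$F$ is not amenable.
\end{theorem}

From now on we fix $d\ge2$. Let $\Phi$ be the free group on $y_1,\dots,y_d$, and let $\Phi''$ be its second derived subgroup. For $u\in\Phi$ and a $d$-tuple $a$ in $F$, we write $u(a)$ for the value of $u$ at $a$. For $v\in\Z^d$, $|v|$ is the $\ell^1$ norm. We first show that $F$ can be made to look metabelian.

\begin{proposition}\label{P:base}
For every $R\ge1$, $F$ has a generating tuple $b=(b_1,\dots,b_d)$ such that:
\begin{enumerate}[(i)]
\item $u(b)=1$ for every $u\in\Phi''$ of length at most $R$;
\item $b_1(t)>t+2$ for all $t$;
\item near $+\infty$ we have $b_i(t)=t+\tau_i$, where $|v\cdot\tau|>2$ for all $v\in\Z^d$ with $0<|v|\le4R$.
\end{enumerate}
\end{proposition}

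\begin{proof}
For a large integer $n$, put $g=x_1x_0^n$ and $f=g^nx_0$. These generate $F$, and
\[
n\le g(t)-t\le n+1,\qquad f(t)-t\ge n^2\qquad\text{for all }t.
\]
The commutator
\[
\kappa=f^{-1}g^{-1}fg=x_0^{-n}(x_0^{-1}x_1^{-1}x_0x_1)x_0^n
\]
is supported in an interval $J$ of length $2$.

Fix $k$, and let $(i,j)\ne(i',j')$ have entries in $[-k,k]$. The element $g^{-j'}f^{i-i'}g^j$ moves every point by at least $n$ if $i=i'$, and by at least $n^2-2k(n+1)$ otherwise. So for large $n$ the intervals $f^ig^j(J)$ with $|i|,|j|\le k$ are disjoint, and the corresponding conjugates $f^ig^j\kappa g^{-j}f^{-i}$ commute. In the free group on the letters $f,g$, these conjugates, taken over all $(i,j)\in\Z^2$, generate the commutator subgroup. Hence any fixed word in the second derived subgroup of that free group is trivial in $F$ once $n$ is large.

Fix an integer $m>4R$, and put $b_1=g$ and $b_i=f^{m^{i-2}}$ for $i\ge2$. Then (i) and (ii) hold for large $n$. Moreover
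\[
v\cdot\tau=v_1(n+1)+(n^2+n+1)\sum_{i\ge2}v_im^{i-2}.
\]
If $|v|\le4R$, the last sum vanishes only when $v_2=\dots=v_d=0$. So (iii) also holds for large $n$.
\end{proof}

\section{Ponzi Flows and Labeled Graphs}

Following \cite{St08}, a \emph{Ponzi flow} on a graph is a bounded, antisymmetric, integer-valued function on the oriented edges whose net inflow at every vertex is positive.

\begin{theorem}[Block and Weinberger \cite{BW92}; see {\cite[Section 3]{St08}}]
A connected graph of bounded degree has a Ponzi flow if and only if it is nonamenable.
\end{theorem}

Let $\Sigma=\{x_0^{\pm1},x_1^{\pm1}\}$. By Theorem \ref{T:OAI} we may fix a Ponzi flow on the standard Cayley graph of $F$. For $s\in\Sigma$, let $\Theta(g,s)$ be the flow from $gs$ into $g$, and put $\Theta(g,1)=0$. Then, for some constant $K$,
\begin{equation}\label{E:flow}
|\Theta|\le K,\qquad \Theta(gs,s^{-1})=-\Theta(g,s),\qquad \sum_{s\in\Sigma}\Theta(g,s)\ge1 .
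\end{equation}

\begin{definition}
A \emph{labeled graph} is a directed graph with edges labeled by $y_1,\dots,y_d$, in which no two edges with the same label have the same origin or the same terminus. Paths may cross edges in either direction, and each path reads a word in the $y_i^{\pm1}$. For a finite nonempty labeled graph $Y$, put
\[
\beta(Y)=2d-\frac{2|E(Y)|}{|V(Y)|}.
\]
If $N$ is a normal subgroup of $\Phi$, we call such a $Y$ an \emph{$N$-graph} when all its closed paths read elements of $N$. We let $h(N)$ be the infimum of $\beta$ over all $N$-graphs.
\end{definition}

The \emph{product} $Y\times Y'$ of two labeled graphs has vertex set $V(Y)\times V(Y')$. It has one $y_i$-edge for each pair consisting of a $y_i$-edge of $Y$ and a $y_i$-edge of $Y'$.

\begin{proposition}\label{P:calc}
The number $h(N)$ is the isoperimetric constant of the Cayley graph of $\Phi/N$. In particular, $h(N)=0$ when $\Phi/N$ is solvable. Moreover,
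\[
\beta(Y\times Y')\le\beta(Y)+\beta(Y'),\qquad h(N\cap N')\le h(N)+h(N').
\]
\end{proposition}

\begin{proof}
The subgraph of the Cayley graph induced by a finite set $A$ is an $N$-graph with $\beta=|\partial A|/|A|$. Conversely, an $N$-graph $Y$ has a label-preserving map to the Cayley graph. Let $m(g)$ be the number of vertices over $g$, and let $A_k$ be the subgraph induced by $\{g:m(g)\ge k\}$. At most $\min(m(g),m(gy_i))$ edges lie over the $y_i$-edge leaving $g$. So
\[
|V(Y)|=\sum_{k\ge1}|V(A_k)|,\qquad |E(Y)|\le\sum_{k\ge1}|E(A_k)|,
\]
and $\beta(A_k)\le\beta(Y)$ for some $k$. This proves the first assertion, and the second is F{\o}lner's criterion.

If $p_i$ is the proportion of vertices of $Y$ with an outgoing $y_i$-edge, then $\beta(Y)=2\sum_i(1-p_i)$. These proportions multiply in a product, and $1-pp'\le(1-p)+(1-p')$. Finally, the product of an $N$-graph and an $N'$-graph is an $(N\cap N')$-graph.
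\end{proof}

\begin{definition}
A \emph{weighting} of a labeled graph $\Omega$ by a group $G$ assigns an element $c(e)\in G$ to each oriented edge $e$, so that $c(e^{-1})=c(e)^{-1}$ and all but finitely many edges have trivial weight. The weight of a path is the ordered product of the weights of its edges. If every vertex of $\Omega$ has degree $2d$, we let $N(\Omega,c)$ be the set of $u\in\Phi$ which trace, from every vertex, a closed path of trivial weight.
\end{definition}

The set $N(\Omega,c)$ is a normal subgroup, being the kernel of an action of $\Phi$ on $V(\Omega)\times G$. We shall use two elementary facts about weightings. If all simple cycles of a graph have trivial weight, then so do all closed paths. In that case there is a function $\psi$ from the vertices to $G$ with $\psi(z')=\psi(z)c(e)$ for every edge $e$ from $z$ to $z'$.

The \emph{grid} is the standard Cayley graph of $\Z^d$. Let $\cN$ be the family of subgroups $N(\Z^d,c)$, where $c$ is a weighting of the grid by $F$.

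\begin{definition}
A weighting $\nu$ of $\Omega$ by $\Z$ determines a cover $\Omega_\nu$ with vertex set $V(\Omega)\times\Z$. An edge $e$ from $z$ to $z'$ lifts to edges $(e,k)$ from $(z,k)$ to $(z',k+\nu(e))$. A \emph{tower} is a labeled graph obtained from the grid by taking such covers finitely many times.
\end{definition}

\begin{proposition}\label{P:tower}
\leavevmode
\begin{enumerate}[(i)]
\item $\cN$ is closed under finite intersections. It contains $N(\Omega,c)$ for every tower $\Omega$ and every weighting $c$ of $\Omega$ by $F$.
\item If $\Omega$ is a tower, then $h(N(\Omega,1))=0$.
\item Let $Q$ be a free nilpotent group on $y_1,\dots,y_d$. Every finite subgraph of the Cayley graph of $Q$ embeds, as a labeled graph, in a tower.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Closure under intersections follows from $F\times F\le F$. Given a weighting $c$ of $\Omega_\nu$ by $F$, define a weighting of $\Omega$ by $F\wr\Z$ by
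\[
c'(e)=\bigl((c(e,k))_{k\in\Z},\ \nu(e)\bigr).
\]
The $c'$-weight of a path records the $c$-weights of all its lifts and their common change of level. Hence $N(\Omega_\nu,c)=N(\Omega,c')$. Since $F\wr\Z\le F$, we may descend in this way to the grid.

(ii) Elements of $N(\Omega,1)$ act on each fiber of $\Omega_\nu$ by translations, so their commutators lie in $N(\Omega_\nu,1)$. By induction, $\Phi/N(\Omega,1)$ is solvable for every tower.

(iii) The lower central factors of $\Phi$ are free abelian of finite rank \cite[Chapter 5]{MKS}. So $Q$ is reached from $\Z^d$ by finitely many central extensions with kernel $\Z$. For each extension, a set-theoretic section identifies the upper Cayley graph with the cover of the lower one determined by an integer function $\nu$ on the edges, possibly of infinite support. Let $B$ be a finite subgraph of the upper graph. By induction its image embeds in a tower $\Omega$. Keep $\nu$ on this image and give all other edges of $\Omega$ weight $0$. The resulting cover of $\Omega$ is a tower containing $B$.
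\end{proof}

\section{Cayley Graphs of $F$ with Prescribed Expansion}

The proof of Theorem \ref{T:main} has two parts. First we show that within $\cN$ one can climb from $0$ to $2d-2$ in small steps. Then we show that each member of $\cN$ can be imitated by a generating set of $F$.

\begin{proposition}\label{P:steps}
For every $\eps\in(0,1)$ there are $N_1,\dots,N_m\in\cN$ such that $h(N_j)\le5\eps$ for each $j$, while
\[
h(N_1\cap\dots\cap N_m)\ge2d-2-3\eps .
\]
\end{proposition}

\begin{proof}
Let $L=\lceil1/\eps\rceil$, and choose $\ell\ge2$ with $(1-\eps/d)^\ell\le\eps$. Choose $r\ge2$ so large that $\delta=r^{-2}$ and $\eta=2^{-\lfloor r/L\rfloor}$ satisfy
\begin{equation}\label{E:r}
\delta(2d)^{-\ell}>4K\sqrt{\delta\eta}+32K\delta^2(\ell+1)(r+\ell+2).
\end{equation}
Since $\Phi$ is residually nilpotent \cite[Chapter 5]{MKS}, it has a free nilpotent quotient $Q$ whose Cayley graph has girth greater than $2(r+\ell+1)$. Fix a finite subgraph $X$ of this Cayley graph with $\beta(X)\le\eps$. Let $B$ be the union of the left translates of $X$ which meet $X$, and embed $B$ in a tower $\Omega_0$.

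\medskip
\emph{Step 1: The subgroups.}
A \emph{pattern} consists of a reduced word $w$ of length $\ell$, a family of pairwise vertex-disjoint paths in $X$ which read $w$, and an element of $\Sigma$ for each of these paths. We call the paths \emph{handles}. There are finitely many patterns, and we attach a member of $\cN$ to each.

A \emph{side edge} is an edge of $\Omega_0$ which meets an interior vertex of a handle but does not belong to that handle. Let $\Lambda$ be $\Omega_0$ with the side edges removed. We claim that there is a tower $\Omega$ covering $\Omega_0$, together with a lift of $\Lambda$ to $\Omega$, such that every simple cycle meeting this lift lies in it.

To see this, consider the cover of a graph determined by weight $1$ on a single edge $e$ and weight $0$ elsewhere. No lift of $e$ lies on a simple cycle, since $(e,k)$ is the only edge between the levels $\le k$ and the levels $>k$. So each simple cycle of the cover lies in one level, and is a copy of a simple cycle avoiding $e$. Apply this to the side edges one at a time, each time identifying the rest of the graph with its copy in level $0$. The claim follows by induction.

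Identify $\Lambda$ with its lift. Interior vertices of handles have degree $2$ in $\Lambda$, so
\begin{equation}\label{E:handle}
\text{a simple cycle of $\Omega$ that uses an edge of a handle uses all of it.}
\end{equation}
Give the first edge of each handle, crossed in the direction of the handle, the chosen element of $\Sigma$ as its weight. Give all other edges of $\Omega$ trivial weight. This defines $c$, and $N(\Omega,c)\in\cN$ by Proposition \ref{P:tower}. Let $N_1,\dots,N_m$ be the subgroups obtained from all patterns.

\medskip
\emph{Step 2: Each $h(N_j)$ is small.}
Fix a pattern. Delete each edge of $X$ independently with probability $\eps/d$, and then delete one edge from each surviving path that reads $w$. There are at most $|V(X)|$ paths reading $w$, each with $\ell$ distinct edges. So on average at most $2\eps|V(X)|$ edges are deleted. Hence $X$ has a subgraph $X_w$ with $\beta(X_w)\le5\eps$ in which no path reads $w$.

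Let $Y$ be any $N(\Omega,1)$-graph. We claim that $X_w\times Y$ is an $N(\Omega,c)$-graph. A closed path in the product reads a word $u\in N(\Omega,1)$, and it projects to a closed path $\rho$ in $X_w$. From any vertex of $\Omega$, the word $u$ traces a closed path $\pi$.

Suppose that $\pi$ has nontrivial weight. Then the subgraph it traces contains a simple cycle of nontrivial weight, so by \eqref{E:handle} it contains a whole handle. In particular, the projection of $\pi$ to $\Omega_0$ visits a vertex of $X$. Translate $\rho$ in $Q$ so that it visits this vertex at the same moment. The translate lies in $B$ and reads $u$, so it equals the projection of $\pi$. Thus a translate of $X_w$ contains a path reading $w$, which is impossible.

This proves the claim. By Propositions \ref{P:calc} and \ref{P:tower}(ii), $h(N(\Omega,c))\le5\eps$.

\medskip
\emph{Step 3: The intersection.}
Let $Y$ be an $(N_1\cap\dots\cap N_m)$-graph. We shall show that $Y\times X$ satisfies $|E|\le(1+\eps)|V|$. This suffices, because then
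\[
\beta(Y)\ge\beta(Y\times X)-\beta(X)\ge2d-2-3\eps .
\]
Suppose otherwise. Among the subgraphs of $Y\times X$ with $|E|>(1+\eps)|V|$, let $Z$ have the fewest vertices. Every vertex of $Z$ has degree at least $2$. Also, $Z$ has no path of $L$ distinct vertices all of degree $2$, since deleting them would remove at most $L+1\le(1+\eps)L$ edges.

We denote projection from $Z$ to $X$ by a bar. Fix any pattern. If the projection of a closed path in $Z$ avoids the side edges, then it is a path in $\Lambda$ reading an element of $N(\Omega,c)$, so it has trivial weight. For each pattern we may therefore choose $\psi\colon V(Z)\to F$ such that
\begin{equation}\label{E:psi}
\psi(z')=\psi(z)\,c(\bar e)
\end{equation}
for every edge $e$ from $z$ to $z'$ for which $\bar e$ is not a side edge. We will test the flow $\Theta$ against $\psi$, using a random walk and a random pattern.

\smallskip
\emph{The walk.} Let $e_0,e_1,\dots,e_{r+\ell}$ be the non-backtracking random walk on $Z$, with $e_0$ uniform among the oriented edges. Let $z$ be the terminus of $e_0$, let $z'$ be the terminus of $e_r$, and let $W=e_{r+1}\cdots e_{r+\ell}$. The uniform distribution on oriented edges is stationary. So $W$ equals a given non-backtracking path of length $\ell$ with probability
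\[
\frac1{2|E(Z)|}\prod_x\frac1{\deg x-1},
\]
where $x$ runs over the interior vertices of the path. Thus the law of $W$ is invariant under reversal. Fix a word $w$ which $W$ reads with probability at least $(2d)^{-\ell}$.

By the girth assumption, the walk projects to a simple path in $X$. Among any $L$ consecutive vertices of the walk, one has degree at least $3$. So, given $e_0$, each possible walk has probability at most $\eta$. The projections of two different walks starting with $e_0$ lie together in a tree, again by the girth assumption. Their final segments $\overline W$ are therefore neither equal nor reverses of each other.

\smallskip
\emph{The pattern.} To each path $P$ in $X$ reading $w$, assign a random $\sigma(P)\in\Sigma\cup\{1\}$ which takes each of the four values in $\Sigma$ with probability $\delta$. Make these choices independently of one another and of the walk. Put $\sigma(P^{-1})=\sigma(P)^{-1}$, and put $\sigma=1$ on paths that read neither $w$ nor $w^{-1}$. Call a path \emph{marked} if $\sigma\ne1$ on it.

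Take as handles the marked paths reading $w$ which share no vertex with any other marked path reading $w$, with the elements of $\Sigma$ given by $\sigma$. Let $\psi$ be the function chosen for this pattern. It depends on $\sigma$ but not on the walk. We estimate the expectation of
\[
\theta=\Theta\bigl(\psi(z),\sigma(\overline W)\bigr)
\]
in two ways.

\smallskip
\emph{Upper estimate.} Let $\theta'=\Theta(\psi(z'),\sigma(\overline W))$ if $\overline W$ or its reverse is a handle, and let $\theta'=0$ otherwise. For fixed $\sigma$, this is a function of $W$ alone. By \eqref{E:flow} and \eqref{E:psi} it changes sign when $W$ is reversed. So $\E\theta'=0$.

If $\overline W$ is unmarked, then $\theta=\theta'=0$. Suppose that $\overline W$ is marked, and that no marked path other than $\overline W^{\,\pm1}$ meets the projection of the walk. Then $\overline W$ or its reverse is a handle, and $\bar e_1,\dots,\bar e_r$ are neither side edges nor edges of handles. So $\psi(z)=\psi(z')$, and again $\theta=\theta'$.

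The projection of the walk has $r+\ell+2$ vertices, and each lies on at most $\ell+1$ paths reading $w$. Hence $\theta\ne\theta'$ with probability at most $(4\delta)^2(\ell+1)(r+\ell+2)$, and
\begin{equation}\label{E:upper}
\E\theta\le32K\delta^2(\ell+1)(r+\ell+2).
\end{equation}

\smallskip
\emph{Lower estimate.} Let $\alpha$ be the conditional probability, given $e_0$, that $W$ reads $w^{\pm1}$. Then $\E\alpha\ge(2d)^{-\ell}$. For $s\in\Sigma$, let $q_s$ be the conditional probability, given $e_0$ and $\sigma$, that $\sigma(\overline W)=s$.

For fixed $e_0$, the variable $q_s$ is a linear combination of independent indicators of mean $\delta$. The coefficients are nonnegative, are at most $\eta$, and add up to $\alpha$. So $q_s$ has mean $\delta\alpha$ and variance at most $\delta\eta$. Since $\psi(z)$ is determined by $e_0$ and $\sigma$, \eqref{E:flow} gives
\begin{align*}
\E\theta=\E\sum_{s\in\Sigma}q_s\,\Theta(\psi(z),s)
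&\ge\delta\,\E\alpha-K\sum_{s\in\Sigma}\E|q_s-\delta\alpha|\\
&\ge\delta(2d)^{-\ell}-4K\sqrt{\delta\eta}.
\end{align*}
Together with \eqref{E:upper}, this contradicts \eqref{E:r}.
\end{proof}

\begin{proposition}\label{P:realize}
For every $N\in\cN$ and $\eps>0$, $F$ has a $d$-element generating set $S$ with $|h(F,S)-h(N)|\le\eps$.
\end{proposition}

\begin{proof}
Write $N=N(\Z^d,c_0)$, with weights in $F_{[0,2]}\cong F$. By Proposition \ref{P:calc}, there is an $(N\cap\Phi'')$-graph $Y_0$ with $\beta(Y_0)\le h(N)+\eps$. Let $C$ be a cube in the grid with $\beta(C)\le\eps$. Choose $R$ larger than $|V(Y_0)|$ and the diameter of $C$, and so large that all edges with $c_0\ne1$ lie in the ball $|v|\le R$. Take $b$ and $\tau$ from Proposition \ref{P:base}.

By (F2), $F_{[1/4,7/4]}$ is a finitely generated subgroup of $F_{[0,2]}'$. So there are $f_1,\dots,f_{2k}\in F_{[0,2]}$ such that the commutators $[f_j^{-1},f_{j+1}]$, for odd $j$, generate a group containing $F_{[1/4,7/4]}$. Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\Z^d$. For $1\le j\le2k$, let $c_j$ give weight $f_j$ to the edge from $0$ to $\mathbf e_2$ and trivial weight to all other edges. These weights lie in a cyclic group, so $\Phi''\le N(\Z^d,c_j)$ for $j\ge1$.

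\medskip
\emph{The generators.}
Choose a large integer $p_0$, and then a much larger multiple $T$ of $\tau_1$. Put $p_j=3^jT$ for $1\le j\le2k$. For $0\le j\le2k$ and $|v|\le2R$, define
\[
\iota_{j,v}\colon[0,2]\to\R,\qquad \iota_{j,v}(t)=t+p_j-v\cdot\tau,
\]
and let $J_{j,v}$ be its image. By Proposition \ref{P:base}(iii) and the choice of $p_0$ and $T$, these intervals are pairwise disjoint and lie in a half-line on which all $b_i^{\pm1}$ are translations.

Let $\gamma_i\in F'$ act on each $J_{j,v}$ as $\iota_{j,v}\circ c_j(v,v+\mathbf e_i)\circ\iota_{j,v}^{-1}$, and trivially elsewhere. Put
\[
a_i=\gamma_ib_i,\qquad S=\{a_1,\dots,a_d\}.
\]
The $a_i$ are distinct, because the $\tau_i$ are. If $\pi$ is a path from $v$ to $v'$ in the ball of radius $2R$ and reads $u$, then
\begin{equation}\label{E:chart}
u(a)\circ\iota_{j,v'}=\iota_{j,v}\circ c_j(\pi).
\end{equation}
This holds for single edges by construction, and hence for all paths.

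\medskip
\emph{$S$ generates $F$.}
Let $H=\langle S\rangle$. Since $\gamma_i\in F'$, we have $HF'=F$. The element $a_1$ does not depend on $T$, and it moves every point to the right. Write $a_2=\gamma a_2'$, where $\gamma$ acts as a copy of $f_j$ on $p_j+[0,2]$ for each $j\ge1$, and $a_2'$ does not depend on $T$. Then
\[
\kappa=a_2a_1a_2^{-1}a_1^{-1}=\gamma\cdot\bigl(a_2'a_1(a_2')^{-1}a_1^{-1}\bigr)\cdot a_1\gamma^{-1}a_1^{-1}
\]
is a product of pieces with disjoint supports. These are a compactly supported element independent of $T$, and, for each $j\ge1$, a copy of $f_j$ on $p_j+[0,2]$ and a copy of $f_j^{-1}$ on $p_j+\tau_1+[0,2]$.

Fix an odd $j$, and let $\kappa'=a_1^q\kappa a_1^{-q}$, where $q\tau_1=2p_j-\tau_1$. Up to a distance bounded independently of $T$, the pieces of $\kappa$ lie at $0$ and at the $p_i$ with $i\ge1$, and those of $\kappa'$ lie at $2p_j$ and at the $p_i+2p_j$. Now $2\cdot3^j$ is not a power of $3$, and $3^i+2\cdot3^j$ is one only for $i=j$. So for large $T$, pieces of $\kappa$ and $\kappa'$ can meet only near $p_{j+1}$. Since $\tau_1>2$, they meet only on $p_{j+1}+[0,2]$, where $\kappa$ acts as $f_{j+1}$ and $\kappa'$ acts as $f_j^{-1}$. Thus $[\kappa',\kappa]$ is the copy of $[f_j^{-1},f_{j+1}]$ on this interval.

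Conjugating by powers of $a_1$, we see that $H$ contains $F_{p+[1/4,7/4]}$ for all large multiples $p$ of $\tau_1$. Some element of $H$ agrees with $x_0$ near $+\infty$, so the same holds for all large integers $p$. By (F2), $H$ contains every element of $F'$ supported far enough to the right. Conjugating by powers of $a_1$ again gives $F'\le H$. Hence $H=F$.

\medskip
\emph{The upper bound.}
Let $u\in N\cap\Phi''$ have length at most $R$. We show that $u(a)=1$. Follow a point $t\in\R$ as the letters of $u(a)$ are applied to it. If it never enters an interval $J_{j,v}$ with $|v|\le R$, then $u(a)(t)=u(b)(t)=t$.

Otherwise, let $\pi$ be the closed path in the grid which reads $u$ and is at $v$ at the corresponding moment. It stays in the ball of radius $2R$. By \eqref{E:chart}, $t$ lies in $J_{j,v'}$, where $v'$ is the base point of $\pi$. Since $u\in N(\Z^d,c_j)$, we have $c_j(\pi)=1$, and \eqref{E:chart} gives $u(a)(t)=t$.

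This applies to the word read along any simple cycle of $Y_0$. So all closed paths in $Y_0$ read relations of $S$, and $h(F,S)\le\beta(Y_0)\le h(N)+\eps$.

\medskip
\emph{The lower bound.}
Let $Y$ be a finite subgraph of the Cayley graph of $(F,S)$, and let $u$ be read along a closed path in $Y\times C$. Then $u(a)=1$, and from any vertex of the grid $u$ traces a closed path of diameter at most $R$. This path either avoids the edges with $c_0\ne1$ or stays in the ball of radius $2R$. In the latter case, \eqref{E:chart} shows that its $c_0$-weight is trivial. So $u\in N$. Thus $Y\times C$ is an $N$-graph, and $h(N)\le\beta(Y)+\eps$. Taking the infimum over $Y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Every $h(F,S)$ is positive by Theorem \ref{T:OAI}. Since $F$ is not free, its Cayley graph contains a cycle, and hence two disjoint ones. A finite connected subgraph containing both has more edges than vertices, so $h(F,S)<2d-2$.

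Take $N_1,\dots,N_m$ from Proposition \ref{P:steps}, and put $h_j=h(N_1\cap\dots\cap N_j)$. Then $h_1\le5\eps$ and $h_m\ge2d-2-3\eps$, and Proposition \ref{P:calc} gives $h_{j+1}\le h_j+5\eps$. So every point of $[0,2d-2]$ is within $5\eps$ of some $h_j$. By Propositions \ref{P:tower}(i) and \ref{P:realize}, it is within $6\eps$ of some $h(F,S)$.
\end{proof}

\section{Flows, Paradoxical Decompositions, and Homology}

A group is \emph{uniformly nonamenable} if its isoperimetric constants are bounded away from zero over all finite generating sets. The lower end of Theorem \ref{T:main} gives:

\begin{corollary}
$F$ is not uniformly nonamenable.
\end{corollary}

The upper end has the following combinatorial form.

\begin{corollary}\label{C:color}
For every $n\ge4$, $F$ has a $d$-element generating set $S_n$ for which the edges of the Cayley graph can be colored with $n$ colors so that every cycle uses them all. Every subgraph of minimum degree $m\ge3$ then has a Ponzi flow bounded by $n-1$, with net inflow at least $m(n-1)-2n$ at each vertex.
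\end{corollary}

As $n\to\infty$, the ratio of inflow to capacity tends to $m-2$. No $m$-regular graph admits a larger ratio, since its isoperimetric constant is at most $m-2$.

\begin{proof}
By Theorem \ref{T:main}, we can choose $S_n$ so that every finite subgraph satisfies $|E|\le\frac n{n-1}|V|$. Let $Y$ be a finite subgraph with at least two vertices. Fix a left-invariant order on $F$, which exists because $F$ acts faithfully on $\R$ by increasing maps. Take $k$ left translates of $Y$, with the greatest vertex of each equal to the least vertex of the next. Their union has $k|E(Y)|$ edges and $k(|V(Y)|-1)+1$ vertices. Letting $k\to\infty$ gives
\[
(n-1)|E(Y)|\le n(|V(Y)|-1).
\]

Nash-Williams \cite{NW64} proved that the edges of a finite multigraph can be partitioned into $n$ forests if every nonempty subgraph has $|E|\le n(|V|-1)$. By compactness, this applies to the Cayley graph with each edge repeated $n-1$ times. Each original edge then lies in all but one of the $n$ forests. Color it by the missing one. Deleting any one color leaves a forest, as required.

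Now restrict the forests to the given subgraph. Orient each of their components toward a root, and send one unit along every edge. In each forest, the net inflow at a vertex is at least its degree in that forest minus $2$. The sum of the $n$ flows has the stated properties.
\end{proof}

\begin{corollary}
Let $\phi_n\colon\Phi\to F$ send $y_1,\dots,y_d$ to the elements of $S_n$. For every $\zeta\in\mathbb C[\Phi]$ we have $\|\phi_n(\zeta)\|\to\|\zeta\|$, the norms being taken in the regular representations. In particular, the spectral radius of the simple random walk on $(F,S_n)$ tends to Kesten's lower bound $\sqrt{2d-1}/d$ \cite{Ke59}.
\end{corollary}

\begin{proof}
Write $\zeta=\sum\zeta_uu$, summing over reduced words. The $(g,g')$ entry of the operator $\phi_n(\zeta)$ is the sum of the $\zeta_u$ over those $u$ which trace a path from $g$ to $g'$. Define $\zeta^{(j)}$ in the same way, counting only paths which avoid the color $j$.

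Deleting that color leaves a forest whose components are labeled subtrees of the Cayley graph of $\Phi$. So $\zeta^{(j)}$ is a direct sum of compressions of $\zeta$, and $\|\zeta^{(j)}\|\le\|\zeta\|$. A path reading $u$ uses at most $|u|$ colors, where $|u|$ is the length of $u$. Hence
\[
\Bigl\|\phi_n(\zeta)-\frac1n\sum_j\zeta^{(j)}\Bigr\|\le\frac1n\sum_u|u|\,|\zeta_u|,
\]
and $\limsup\|\phi_n(\zeta)\|\le\|\zeta\|$. The Cayley graph has girth at least $n$, so testing on finitely supported vectors gives $\liminf\|\phi_n(\zeta)\|\ge\|\zeta\|$.
\end{proof}

The \emph{Tarski number} of a group $G$ is the least $m+n$ for which there are disjoint subsets $P_1,\dots,P_m,Q_1,\dots,Q_n$ and elements $g_i,g_j'$ with $G=\bigcup P_ig_i=\bigcup Q_jg_j'$. It is at least $4$, and by a theorem of J\'onsson and Dekker it equals $4$ exactly when $G$ has a free subgroup of rank two; see \cite{EGS15}.

\begin{corollary}\label{C:Tarski}
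The Tarski number of $F$ is $5$ or $6$.
\end{corollary}

\begin{proof}
The lower bound follows from \cite{BS85}. For the upper bound, apply Theorem \ref{T:main} with $d=4$ to find generators $a_1,\dots,a_4$ for which every finite subgraph has $|E|\le2|V|$. Let $U_1=\{1,a_1,a_2\}$ and $U_2=\{1,a_3,a_4\}$. For finite $A_1,A_2\subset F$, the set $A_1U_1\cup A_2U_2$ spans at least $2|A_1|+2|A_2|$ edges. So it has at least $|A_1|+|A_2|$ elements.

By Hall's marriage theorem, there are injections $\mu_1,\mu_2\colon F\to F$ with disjoint images and with $\mu_i(g)\in gU_i$. The six sets $P_{i,s}=\{gs:\mu_i(g)=gs\}$, for $s\in U_i$, are disjoint, and $F=\bigcup_{s\in U_i}P_{i,s}s^{-1}$ for $i=1,2$.
\end{proof}

The bound $6$ passes to every group containing $F$ \cite{EGS15}. For the Lodha--Moore group it improves the bound $25$ of \cite{Lo16}.

Our last result extends the vanishing of $H_0^{uf}(F)$ to all degrees. The argument follows the pattern used for $\ell^2$-homology by Sauer and Thumann \cite{ST14} and by Fournier-Facio, Wu and Zaremsky \cite{FWZ26}, who prove the $\ell^2$ analogue for $F$ from its nonamenability. The swindle is in the spirit of \cite{BW92,DN17}.

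\begin{theorem}
$H_n^{uf}(F;\Z)=0$ and $H_n^{uf}(F;\R)=0$ for all $n\ge0$.
\end{theorem}

\begin{proof}
Let $\Bbbk$ be $\Z$ or $\R$. A uniformly finite $n$-chain is a bounded function $F^{n+1}\to\Bbbk$ supported on finitely many orbits of $F$. This gives the standard identification $H_n^{uf}(F;\Bbbk)\cong H_n(F;\ell^\infty(F,\Bbbk))$. For a free right $F$-set $\Xi$, let $M=\ell^\infty(\Xi,\Bbbk)$, with $(gu)(x)=u(xg)$. We prove by induction on $n\ge0$ that $H_n(F;M)=0$ for every $\Xi$.

Write $\Xi=\Xi_0\times F$, and let the injections $\mu_i$ from the proof of Corollary \ref{C:Tarski} act on the second coordinate. Let $V_i\colon M\to M$ push a function forward along $\mu_i$ and extend it by zero. The maps $\mu_1^k\mu_2$, for $k\ge0$, have disjoint images. So $T=\sum_{k\ge0}V_1^kV_2$ is well defined, and
\[
1=(1-V_2)+(1-V_1)T.
\]
Also $1-V_i=\sum_{s\in U_i}(1-s^{-1})\chi_{i,s}$, where $\chi_{i,s}$ is multiplication by the indicator of $\{g:\mu_i(g)=gs\}$. So the identity of $M$ is a finite sum of operators $(1-g)B$, where $g\in F$ and $B$ commutes with all permutations of $\Xi_0$.

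If $F\times F$ acts freely on $\Xi$, we may apply this to the first factor, with the second factor permuting $\Xi_0$. The operators $B$ then act on the homology of the second factor. It follows that
\begin{equation}\label{E:coinv}
H_0\bigl(F\times1;\,H_q(1\times F;M)\bigr)=0\qquad\text{for all }q.
\end{equation}

Now assume the theorem in degrees below $n$. The group $F$ acts on the contractible complex whose simplices are the finite nonempty sets of dyadic rationals. By (F2) and (F3) there is one orbit of $p$-simplices, with stabilizer isomorphic to $F^{p+2}$ and fixing the simplex pointwise. So there is a spectral sequence \cite[VII.7]{Br82}
\[
E^1_{pq}=H_q(F^{p+2};M)\ \Longrightarrow\ H_{p+q}(F;M).
\]
Apply the Hochschild--Serre spectral sequence \cite[VII.6]{Br82} to the last factor of $F^{p+2}$. By the inductive hypothesis, $E^1_{pq}=0$ for $q<n$, and $E^1_{0n}$ is the group in \eqref{E:coinv} with $q=n$. All terms with $p+q=n$ therefore vanish, and $H_n(F;M)=0$.
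\end{proof}

Two natural questions are left open. Our generating sets depend on the desired constant, so we obtain no new estimate for $h(F,\{x_0,x_1\})$. We also do not know whether the Tarski number of $F$ is $5$ or $6$. A decomposition with five pieces would require control of all powers of one generator at once, and the finitely supported weightings used here do not provide it.

\end{document}
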